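\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ov}{\overline}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Hermitian manifolds with K\"ahler-like Riemannian curvature]
{The compact Hermitian manifolds with\\ K\"ahler-like Riemannian curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

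\begin{abstract}
Khan, Yang and Zheng \cite{KYZ} classified the compact Hermitian threefolds
with flat Riemannian connection, and Wang, Yau and Zheng \cite{WYauZ} recently
extended the result to all dimensions. We replace flatness by the condition
that the Riemannian curvature commutes with the complex structure. In any
dimension, we show that the universal cover of such a compact manifold is a
Riemannian product of a K\"ahler manifold with flat and hyperk\"ahler factors,
whose complex structures vary holomorphically over the K\"ahler factor. For
threefolds this answers a question of Yang and Zheng. It also determines the
compact non-K\"ahler Hermitian manifolds of nonpositive isotropic curvature,
and settles the question that ends \cite{KYZ}.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Hermitian metric that is not K\"ahler has three different natural curvature
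tensors, those of its Chern, Bismut and Riemannian connections. For each of
them, the compact manifolds on which it vanishes are now known. The Chern flat
ones are covered by complex Lie groups, by Boothby \cite{Boothby}. The Bismut
flat ones are covered by Samelson spaces, by Wang, Yang and Zheng \cite{WYZ}.

For the Riemannian connection $\nabla$, with curvature $R$, the basic
non-K\"ahler examples are the tori of Borisov, Salamon and Viaclovsky
\cite{BSV}, known as BSV-tori. Khan, Yang and Zheng \cite{KYZ} showed that up
to finite covers there are no others in complex dimension three. In September
2026, Wang, Yau and Zheng \cite{WYauZ} proved this in every dimension. They
also pointed out that, already in dimension three, one must allow flat torus
bundles that are not products. They call these affine BSV tori.

Flat metrics and K\"ahler metrics both satisfy the identity
\begin{equation}\label{gray}
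R(x,y)\,J=J\,R(x,y),
\end{equation}
which was singled out by Gray \cite{Gray}. As in \cite{YZ, KYZ}, a Hermitian
metric satisfying \eqref{gray} is called {\em G-K\"ahler-like}. On a compact
manifold such a metric is balanced \cite{YZ}, and on a compact surface it is
K\"ahler \cite{Vaisman}. Calabi's threefolds \cite{Calabi} carry
G-K\"ahler-like metrics that are neither flat nor K\"ahler \cite{Gray}. Yang
and Zheng \cite[\S 1]{YZ} asked for the classification of the compact
non-K\"ahler examples in dimension three, especially of those with trivial
canonical bundle and finite fundamental group. As far as we know, this has
remained open. We will determine the structure of compact G-K\"ahler-like
manifolds in all dimensions.

To describe the models, let $\cZ(F)$ be the set of parallel orthogonal complex
structures on a Riemannian manifold $F$. We need the case
\begin{equation}\label{F}
F=\R^{2k}\times H_1\times\cdots\times H_s, \qquad k,s\geq 0,
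\end{equation}
where each $H_j$ is a compact, simply connected, irreducible hyperk\"ahler
manifold. Then $\cZ(F)=O(2k)/U(k)\times(\PP^1)^s$. Its complex structure at a
point $I$ is $\dot I\mapsto I\dot I$.

\begin{definition}[\textbf{Warped structures and BSV bundles}]
Let $(B,J_B)$ be a K\"ahler manifold and $f:B\to\cZ(F)$ a holomorphic map. We
write $B\times_fF$ for the Riemannian product $B\times F$ with the complex
structure $J_B+f(b)$ along $\{b\}\times F$.

Let $M_1$ be a compact K\"ahler manifold, $f:M_1\to\cZ(\R^{2k})$ a holomorphic
map, $T=\R^{2k}/\Lambda$ a flat torus, and $\tau:\pi_1(M_1)\to T$ a
homomorphism. The group $\pi_1(M_1)$ acts on $\widetilde{M_1}\times_fT$, by
deck transformations on the first factor and by the translations $\tau$ on the
second. We call the quotient a {\em BSV bundle} over $M_1$.
\end{definition}

These models are not new. For flat fibers they are the warped structures of
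\cite{BSV}, with the twist $\tau$ of \cite{WYauZ}, and they go back to
Blanchard \cite{Blanchard} and Calabi \cite{Calabi}. For hyperk\"ahler fibers
they are pullbacks of twistor families, which Fei \cite{Fei} studied over
curves. Our main result is that nothing else occurs.

\begin{theorem}\label{main}
A compact Hermitian manifold $(M^n,J,g)$ is G-K\"ahler-like if and only if its
universal cover is holomorphically isometric to $B\times_fF$, where $B$ is a
complete simply connected K\"ahler manifold, $F$ is as in \eqref{F}, and
$f:B\to\cZ(F)$ is holomorphic. The splitting can be chosen to be invariant
under the deck group. The metric $g$ is K\"ahler exactly when $f$ is constant.
\end{theorem}

In particular, a locally irreducible G-K\"ahler-like metric on a compact
manifold is K\"ahler. No sign is imposed on the curvature, and the metric need
not be real analytic. In dimension three we can also determine the deck group
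up to finite index, which answers the question of Yang and Zheng.

\begin{theorem}\label{three}
A compact non-K\"ahler Hermitian threefold $(M^3,J,g)$ is G-K\"ahler-like if
and only if some finite unbranched cover of it is holomorphically isometric to
one of the following:
\begin{enumerate}
\item a BSV bundle over $M_1$ whose fiber is a flat $4$-torus;
\item $M_1\times_fH$, where $H$ is a K3 surface with a hyperk\"ahler metric.
\end{enumerate}
In both cases $M_1$ is a compact Riemann surface with an arbitrary conformal
metric, and $f:M_1\to\PP^1$ is non-constant. If such an $M$ has finite
fundamental group, then $c_1(M)\neq0$ in $H^2(M,\R)$.
\end{theorem}

Theorem \ref{main} also applies under a hypothesis on the Riemannian metric
alone. Extend $g=\langle\,,\rangle$ and $R$ complex linearly, and put
$\kappa(v,w)=\langle R(v,w)\ov w,\ov v\rangle$. The {\em complex sectional
curvature} is nonpositive if $\kappa(v,w)\le0$ for all complex tangent vectors
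$v,w$. The {\em isotropic curvature} is nonpositive if this holds whenever
$\langle v,v\rangle=\langle v,w\rangle=\langle w,w\rangle=0$. Both conditions
hold when the curvature operator is nonpositive, for instance on every locally
symmetric space of nonpositive curvature.

\begin{theorem}\label{nonpos}
A compact non-K\"ahler Hermitian manifold has nonpositive isotropic curvature
if and only if some finite unbranched cover of it is a BSV bundle over a
compact K\"ahler manifold of nonpositive complex sectional curvature.
\end{theorem}

The classification theorems of \cite{KYZ} and \cite{WYauZ} are the case $R=0$;
see \S\ref{flatcase}. Another special case answers the question at the end of
\cite{KYZ}.

\begin{corollary}\label{hyp}
Let $M_1$ be a closed orientable hyperbolic surface of genus $\gamma$, and $T$
a flat $4$-torus. The orthogonal complex structures on $M_1\times T$ are
exactly those of the form $J_1+f$, where $J_1$ is one of the two orthogonal
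complex structures of $M_1$ and
$f:(M_1,J_1)\to O(4)/U(2)=\PP^1\sqcup\PP^1$ is holomorphic. The first Chern
class vanishes if and only if $\deg f=\gamma-1$.
\end{corollary}

Finally, the non-K\"ahlerian properties proved in \cite{KYZ} and \cite{WYauZ}
for BSV-tori hold throughout the larger class.

\begin{proposition}\label{pluri}
Let $M$ be a compact complex manifold carrying a G-K\"ahler-like metric that
is not K\"ahler. Then $M$ has no pluriclosed metric, and is not bimeromorphic
to a compact K\"ahler manifold.
\end{proposition}

The proof in \cite{WYauZ} regards $J$ as a holomorphic map into $SO(2n)/U(n)$
and studies its compact fibers. This needs a global parallel frame, which is
not available when $R\ne0$. We start instead from the kernel spaces of the
torsion, as \cite{KYZ} does. In Section \ref{kernel} an integration by parts
shows that the torsion is two-step nilpotent. Its kernel is then a singular
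foliation. The leaves need not be compact, but a Liouville theorem holds along
them, and it replaces the Riccati equation used in \cite{KYZ}. In Section
\ref{splitting} we use it to enlarge the image of the torsion, step by step,
to a parallel distribution. Sections \ref{bundles} and \ref{curvature} contain
the applications.

\section{The kernel and the image of the torsion}\label{kernel}

Let $(M^n,J,g)$ be a connected Hermitian manifold, with fundamental form
$\omega=\langle J\cdot,\cdot\rangle$, and write $Q=T^{1,0}M$. The letters
$V,W,X,Y,Z$ denote vectors in $Q$, and $x,y$ denote arbitrary complex tangent
vectors. Hermitian inner products are written $(\,,)$, and orthogonal
complements in $Q$ refer to them. Our convention is
$R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$.

For any orthogonal almost complex structure, the tensor
$\langle\nabla_ZW,V\rangle$ is skew in $W,V$. Integrability says that it is
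symmetric in $Z,W$, and hence zero. Thus integrability is equivalent to
\begin{equation}\label{integrable}
\nabla_ZW\in Q \ \text{ for all } Z,W,\qquad\text{that is,}\qquad
\nabla_{Jx}J=J\,\nabla_xJ \ \text{ for all } x.
\end{equation}
On $B\times F$, with $J=J_B+f$, this says precisely that $f$ is holomorphic.
The curvature of a product is the sum of the curvatures of the factors, and
these commute with the parallel structures $J_B$ and $f(b)$. So $B\times_fF$
is Hermitian and G-K\"ahler-like, and it is K\"ahler exactly when $f$ is
constant. This is the easy half of Theorem \ref{main}.

In general, decompose
$$\nabla=D+A+\ov A ,$$
where $D$ is a metric connection preserving $Q$ and $\ov Q$, while $A_x$ kills
$Q$ and sends $\ov W$ to $(\nabla_x\ov W)^{1,0}$. Each $A_x$ is skew, so by
\eqref{integrable} $A$ is a $(1,0)$-form with values in $\Lambda^2Q$. We have
$\nabla_ZJ=-2\ii A_Z$ and
\begin{equation}\label{bracket}
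[Z,W]=D_ZW-D_WZ,\qquad [Z,\ov W]^{1,0}=A_Z\ov W-D_{\ov W}Z .
\end{equation}
In a unitary frame $e$, write $A_{e_k}\ov e_j=\sum_iA^{ij}_ke_i$. In the
notation of \cite{YZ, KYZ}, $D$ and $A$ are given by $\theta_1$ and
$\theta_2$, and $A^{ij}_k$ is, up to sign, the conjugate of the Chern torsion
component $T^k_{ij}$.

The part of $R$ that maps $\ov Q$ to $Q$ is the exterior covariant derivative
$d^DA$, which has no $(0,2)$ component. Denote $D$-derivatives by commas, and
sum over repeated indices. By \eqref{bracket},
\begin{equation}\label{dA}
d^DA(e_k,e_l)^{ij}=A^{ij}_{l,k}-A^{ij}_{k,l},\qquad
d^DA(e_k,\ov e_l)^{ij}=-A^{ij}_{k,\ov l}-A^{ij}_pA^{pl}_k .
\end{equation}
Put $\eta^j=A^{ij}_i$. The Riemannian divergence of $V=V^je_j$ is
\begin{equation}\label{div}
\dv V=V^j_{,j}+V^j\,\ov{\eta^j}.
\end{equation}
By \eqref{dA}, $\sum_{i,j}\kappa(e_i,e_j)=-2\eta^j_{,j}$. When $M$ is compact,
taking $V=\eta$ in \eqref{div} gives Gauduchon's formula \cite{Gauduchon}:
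\begin{equation}\label{gauduchon}
\int_M\sum_{i,j}\kappa(e_i,e_j)\,dv=2\int_M|\eta|^2\,dv .
\end{equation}

From here to the end of Section \ref{splitting}, {\em $M$ is compact and
G-K\"ahler-like}. Then $d^DA=0$. By the symmetries of a Riemannian curvature
tensor, $R$ has type $(1,1)$, and $\langle R(Z,\ov W)Z',\ov{W'}\rangle$ is
symmetric in $Z,Z'$ and in $W,W'$. The curvature $R^D$ of $D$ also has type
$(1,1)$, and on $Q$
\begin{equation}\label{RD}
R^D(Z,\ov W)=R(Z,\ov W)-A_Z\ov{A_W}.
\end{equation}
So $D^{0,1}$ makes $Q$ a holomorphic vector bundle. From now on $Q$ carries
this holomorphic structure, and $T_M$ denotes the same smooth bundle with its
usual one.

\begin{lemma}\label{nil}
We have $\sum_pA^{ij}_pA^{pl}_k=0$ and $A^{ij}_{k,\ov l}=0$ for all $i,j,k,l$.
\end{lemma}

\begin{proof}
The left side of \eqref{gauduchon} vanishes, so $\eta=0$. Consider the
globally defined vector field with components
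$V^l=A^{ij}_pA^{pl}_k\ov{A^{ij}_k}$. By \eqref{div},
$$\dv V=A^{ij}_{p,l}A^{pl}_k\ov{A^{ij}_k}
+A^{ij}_pA^{pl}_{k,l}\ov{A^{ij}_k}
+A^{ij}_pA^{pl}_k\ov{A^{ij}_{k,\ov l}} .$$
Both expressions in \eqref{dA} are zero. Thus $A^{ij}_{p,l}$ is symmetric in
$p,l$, whereas $A^{pl}_k$ is skew, and the first term vanishes. The second
vanishes because $A^{pl}_{k,l}=A^{pl}_{l,k}=-\eta^p_{,k}=0$. The third equals
$-\sum_{i,j,k,l}|\sum_pA^{ij}_pA^{pl}_k|^2$. Integration over $M$ gives the
first assertion, and \eqref{dA} then gives the second.
\end{proof}

For flat metrics, the first identity is \cite[Lemma 4]{KYZ} when $n=3$, and it
is deduced from the classification in \cite{WYauZ} for general $n$.

If $A=0$, then $g$ is K\"ahler and Theorem \ref{main} holds with $F$ a point.
So assume that $A\not\equiv0$. The bundle map $Z\mapsto A_Z\in\Lambda^2Q$ is
holomorphic on $T_M$ because $d^DA=0$. It is also holomorphic on $Q$, by Lemma
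\ref{nil}. Let $r\ge1$ be its generic rank, and let $\Sigma_0$ be the analytic
set where $\Lambda^rA=0$. On $M\setminus\Sigma_0$, the kernel
$$\cK=\{Y\in Q\mid A_Y=0\}$$
is a holomorphic subbundle of both $T_M$ and $Q$. It is involutive, since
$d^DA=0$, and so defines a holomorphic foliation. Let $\cI$ be the saturation
in $Q$ of the image of the holomorphic map
$$Q\otimes Q^*\to Q,\qquad Z\otimes\ov W\mapsto A_Z\ov W ,$$
where $Q^*$ is identified with $\ov Q$. Lemma \ref{nil} says that
$\cI\subset\cK$.

We call the vectors of $\cK\oplus\ov\cK$ {\em tangential}. In tangential
directions $\nabla=D$. In particular the leaves of $\cK$ are K\"ahler in the
induced metric. A vector field $x$ is {\em basic} if $[y,x]$ is tangential for
every tangential field $y$. Let $\Psi$ be a $p$-form with values in a bundle
with connection $D$, which vanishes whenever one argument is tangential. For
$y$ tangential and $x_1,\dots,x_p$ basic, the formula for the exterior
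derivative reduces to
\begin{equation}\label{basic}
(d^D\Psi)(y,x_1,\dots,x_p)=D_y\big(\Psi(x_1,\dots,x_p)\big).
\end{equation}

\begin{lemma}\label{frame}
Locally on $M\setminus\Sigma_0$, the bundle $\cK^\perp$ has a frame of basic
fields $Z_1,\dots,Z_r$ such that the sections $A_\alpha=A_{Z_\alpha}$ of
$\Lambda^2Q$ are orthonormal. Two such frames differ by a unitary matrix that
is locally constant along the leaves. For $y$ tangential and $Y\in\cK$,
\begin{equation}\label{Zalpha}
D_y(A_\alpha)=0,\qquad D_{\ov Y}Z_\alpha\in\cK .
\end{equation}
\end{lemma}

\begin{proof}
Take the transverse coordinate fields of a holomorphic foliation chart and
project them to $\cK^\perp$. This gives a basic frame. By \eqref{basic}, $A_Z$
is parallel along the leaves whenever $Z$ is basic. So the Gram--Schmidt
process for the inner product $(A_Z,A_W)$ has coefficients that are constant
along the leaves, and it produces basic fields. The statement about two frames
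follows in the same way. Finally, $D_{\ov Y}A=0$ gives
$A_{D_{\ov Y}Z_\alpha}=D_{\ov Y}(A_\alpha)=0$.
\end{proof}

The frame $Z_\alpha$ is in general not unitary for $g$. We put
$$h=(h_{\alpha\beta}),\qquad h_{\alpha\beta}=\langle Z_\alpha,\ov Z_\beta\rangle,
\qquad \delta=\frac1{\det h}=|\Lambda^rA|^2,\qquad d\mu=\delta\,dv .$$
The $(1,1)$-form $\sigma(Z,\ov W)=\ii\,(A_Z,A_W)$ is closed because $d^DA=0$;
compare \cite[Lemma 3]{YZ}. The form $\sigma^r\wedge\omega^{n-r}$ is a
positive constant multiple of $d\mu$. The product of $\sigma^r$ with a form
depends only on the restriction of that form to the leaves. Hence, for a
tangential field $y$,
$$d\,\iota_y(\sigma^r\wedge\omega^{n-r})=\sigma^r\wedge d\,\iota_y\omega^{n-r}
=(\dv_\cK y)\,\sigma^r\wedge\omega^{n-r},$$
where $\dv_\cK$ is the divergence within the leaves. It follows that
\begin{equation}\label{stokes}
\int(\dv_\cK y)\,d\mu=0
\end{equation}
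for every Lipschitz tangential field with compact support in
$M\setminus\Sigma_0$.

Let $\Sigma_1\subset M$ be an analytic subset of complex codimension at least
two. Put $U=M\setminus(\Sigma_0\cup\Sigma_1)$, and let $\rho$ be the distance
to $\Sigma_0\cup\Sigma_1$, with $\rho=1$ if this set is empty. A function on
$U$ is {\em moderate} if it is $O(\rho^{-m})$ for some $m$. We use two
standard facts about analytic sets. The first is \L ojasiewicz's inequality:
the norm of a holomorphic section of a Hermitian bundle is locally bounded
below by a constant times a power of the distance to its zero set. Since
$h^{-1}$ is bounded, it shows that $\sum|Z_\alpha|^2=\tr h=O(1/\delta)$ is
moderate. The second is that the $\varepsilon$-neighborhood of a compact
analytic set of codimension at least $c$ has volume $O(\varepsilon^{2c})$.
Since $\delta$ vanishes to second order on $\Sigma_0$, it gives
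\begin{equation}\label{tube}
\mu\{\rho\le\varepsilon\}=O(\varepsilon^4).
\end{equation}

Our Liouville theorem follows from \eqref{stokes} and \eqref{tube} by the
cut-off argument of Yau \cite{Yau}.

\begin{lemma}\label{liouville}
Consider a bounded smooth tensor on $U$ that is locally of the form
$\sum_iV_i\otimes\ov V_i$, with $V_i$ smooth sections of $\cK$. For real
functions $u$ on $U$, define
$$Lu=\operatorname{Re}\,\dv_\cK\Big(\sum_i(\ov V_iu)\,V_i\Big),\qquad
|Vu|^2=\sum_i|V_iu|^2 .$$
Let $u\ge0$ be smooth and moderate, with $Lu\ge0$ and $|Vu|^2\le u\,Lu$. Then
$V_iu=0$ for all $i$, and hence $Lu=0$.
\end{lemma}

\begin{proof}
The function $\phi=\log(1+u)$ is nonnegative, is $O(1+|\log\rho|)$, and
satisfies
$$L\phi=\frac{(1+u)Lu-|Vu|^2}{(1+u)^2}\ge0 .$$
Let $\chi$ be a Lipschitz function of $\rho$ that equals $0$ for
$\rho\le\varepsilon$ and $1$ for $\rho\ge2\varepsilon$, with
$|d\chi|\le1/\varepsilon$. By \eqref{stokes},
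$$0\le\int\chi^2\phi\,L\phi\,d\mu\le-\int\chi^2|V\phi|^2d\mu
+2\int\chi\phi\,|V\chi|\,|V\phi|\,d\mu .$$
The Cauchy--Schwarz inequality and \eqref{tube} now give
$$\int\chi^2|V\phi|^2d\mu\le4\int\phi^2|V\chi|^2d\mu
=O(\varepsilon^2\log^2\varepsilon).$$
Let $\varepsilon\to0$.
\end{proof}

\section{The splitting of the universal cover}\label{splitting}

The sheaf $\cI$ need not be parallel. For example, on $B\times_f\R^6$ with $B$
a curve and $f$ non-constant, it has rank two, and in general it turns inside
the fiber directions as the base point moves. We will therefore enlarge it,
while keeping three of its properties.

Recall that a saturated coherent subsheaf $\cE$ of $Q$ is a holomorphic
subbundle outside an analytic set $\Sigma_1$ of codimension at least two. We
use this $\Sigma_1$ to define $U$.

\begin{definition}
A saturated coherent subsheaf $\cE\subset Q$ is {\em admissible} if the
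following hold on $U$:
\begin{enumerate}
\item[(a)] $\cI\subset\cE\subset\cK$;
\item[(b)] $D_Y\cE\subset\cE$ for all $Y\in\cK$;
\item[(c)] $R(X,\ov{X'})|_\cE$ has trace zero for all $X,X'\in\cE$.
\end{enumerate}
\end{definition}

By continuity, it is enough to check these conditions on a dense open set.
Since $\cE$ is holomorphic, (b) says that $\cE$ is $\nabla$-parallel in all
tangential directions. So $\cE\oplus\ov\cE$ defines a foliation of $U$ with
totally geodesic K\"ahler leaves, and (c) says that these leaves are Ricci
flat.

\begin{lemma}\label{Iadm}
The sheaf $\cI$ is admissible.
\end{lemma}

\begin{proof}
Condition (a) is Lemma \ref{nil}. On a dense open set, $\cI$ is the sum of the
images of the maps $A_\alpha:\ov Q\to Q$. These maps are parallel in
tangential directions by \eqref{Zalpha}, which gives (b). On a local leaf of
$\cI$, each $A_\alpha$ is a parallel bivector of type $(2,0)$. Its image is
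the $(1,0)$ tangent bundle of a local K\"ahler factor of the leaf, and its top
nonzero exterior power is a parallel trivialization of the anticanonical
bundle of that factor. So the Ricci endomorphism of the leaf vanishes on the
image of each $A_\alpha$, and hence on their sum. This is (c).
\end{proof}

Now let $\cE$ be any admissible sheaf. On $U$, put
$$N=\cE^\perp,\qquad \cP=\cK\cap N,\qquad\text{so that}\qquad
Q=\cE\oplus\cP\oplus\cK^\perp .$$
In this section $X$ and $X'$ always lie in $\cE$, and $X_a$ is a local unitary
frame of $\cE$. Since $\cE$ is parallel along the leaves of $\cK$, each of
these leaves is locally the K\"ahler product of a leaf of $\cE$ and a leaf of
$\cP$.

Let $\hat D$ be the connection on $\cE\oplus N$ obtained by projecting $D$ to
the two summands, and let
$$C_x:\cE\to N,\qquad C_xX=\pi_N(D_xX),$$
be the second fundamental form. It is a $(1,0)$-form, and it vanishes on
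tangential vectors. In tangential directions $\hat D=D=\nabla$. Write
$C_\alpha=C_{Z_\alpha}$.

The function $|C|$ is moderate. Indeed, choose finitely many local generators
of $\cE$, and let $s_I$ be their exterior products of degree
$\operatorname{rank}\cE$. The common zero set of the $s_I$ is $\Sigma_1$, and
the orthogonal projection $\pi_\cE$ is a smooth tensor divided by
$\sum|s_I|^2$. So $|D\pi_\cE|$ is moderate by \L ojasiewicz's inequality.

The last term of \eqref{RD} takes values in $\cE$. The Codazzi equation and
\eqref{basic} therefore give
\begin{equation}\label{codazzi}
d^{\hat D}C=\pi_NR|_\cE,\qquad
D_y(C_\alpha)=\pi_NR(y,Z_\alpha)|_\cE\quad\text{for $y$ tangential}.
\end{equation}
Since $R$ has type $(1,1)$, we get in particular
\begin{equation}\label{antihol}
D_Y(C_\alpha)=0\qquad\text{for all } Y\in\cK .
\end{equation}
By the Gauss equation, the curvature of $(\cE,\hat D)$ is $R_0-\Phi$, where
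$R_0$ and $\Phi$ are the $(1,1)$-forms
\begin{equation}\label{gauss}
R_0=\pi_\cE R|_\cE,\qquad \Phi(Z,\ov W)=A_Z\ov{A_W}|_\cE+C_W^*C_Z .
\end{equation}

\begin{claim}\label{c1}
Each $C_Z$ maps $\cE$ into $\cP$, and each $R(X,\ov{X'})$ vanishes on
$N\oplus\ov N$.
\end{claim}

\begin{proof}
For a section $Y$ of $\cK$ we have $D_XY=D_YX+[X,Y]\in\cK$, and also
$D_{\ov X}Y\in\cK$. So $\cK$ and $\cK^\perp$ are parallel along the leaves of
$\cE$. With \eqref{Zalpha} and \eqref{bracket}, this gives
\begin{equation}\label{DZ}
D_{\ov X}Z_\alpha=0,\qquad
D_XZ_\alpha=\pi_{\cK^\perp}\big(D_{Z_\alpha}X+[X,Z_\alpha]\big)
=\pi_{\cK^\perp}(C_\alpha X).
\end{equation}
Regard the entries of $h$ as functions on a leaf of $\cE$, and denote their
covariant derivatives on that leaf by semicolons. By \eqref{DZ} and
\eqref{antihol},
\begin{equation}\label{hess}
h_{\alpha\beta;a}=\langle C_\alpha X_a,\ov Z_\beta\rangle,\qquad
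h_{\alpha\beta;ab}=0 .
\end{equation}
We apply Lemma \ref{liouville} twice with the tensor
$\sum X_a\otimes\ov X_a$, for which $Lu=\sum_au_{;a\ov a}$.

First take $u=\sum|h_{\alpha\beta;a}|^2$. It is well defined on $U$ by Lemma
\ref{frame}, and it is moderate by \eqref{hess}. The leaves of $\cE$ are
K\"ahler and Ricci flat, so
$\sum_bh_{\alpha\beta;a\ov bb}=\sum_bh_{\alpha\beta;ab\ov b}=0$. Hence
$$u_{;\ov b}=\sum h_{\alpha\beta;a\ov b}\,\ov{h_{\alpha\beta;a}},\qquad
Lu=\sum|h_{\alpha\beta;a\ov b}|^2 ,$$
and $\sum_b|u_{;\ov b}|^2\le u\,Lu$. Lemma \ref{liouville} gives
$h_{\alpha\beta;a\ov b}=0$.

Next take the bounded positive function $u=\delta=1/\det h$. Since
$h_{;a\ov a}=0$ and $h_{;\ov a}=(h_{;a})^*$,
$$L\log\delta=\sum_a\tr\big(h^{-1}h_{;\ov a}\,h^{-1}h_{;a}\big)
=\sum_a\big|h^{-1/2}h_{;a}h^{-1/2}\big|^2\ge0 .$$
This says that $\delta\,L\delta\ge\sum_a|\delta_{;a}|^2$. By Lemma
\ref{liouville}, $\delta$ is constant along the leaves of $\cE$, and the last
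display then gives $h_{;a}=0$. By \eqref{hess}, $C_\alpha X\in\cK\cap N=\cP$,
which is the first assertion.

Now \eqref{DZ} shows that $Z_\alpha$ is parallel along the leaves of $\cE$, so
$R(X,\ov{X'})Z_\alpha=0$. For $Y\in\cP$ we have
$R(X,\ov{X'})Y=R(Y,\ov{X'})X$. The left side lies in $N$ and the right side in
$\cE$, because both bundles are parallel in tangential directions. So both
sides vanish. Thus $R(X,\ov{X'})$ is zero on $N$ for all $X,X'$, and by
conjugation it is zero on $\ov N$.
\end{proof}

\begin{claim}\label{c2}
The bundle $\cE$ is flat along the leaves of $\cP$, and its endomorphisms
$C_\beta^*C_\alpha$ are parallel along them.
\end{claim}

\begin{proof}
By Claim \ref{c1} and the pair symmetry of $R$, the form $R_0$ vanishes
whenever one argument lies in $N\oplus\ov N$. The form $\Phi$ vanishes
whenever one argument is tangential. This proves the flatness.

Let $y$ be a section of $\cP\oplus\ov\cP$, and evaluate the Bianchi identity
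$d^{\hat D}(R_0-\Phi)=0$ on $(y,Z_\alpha,\ov Z_\beta)$. All three fields lie
in $N\oplus\ov N$, so every term of $d^{\hat D}R_0$ is zero. By \eqref{basic},
what remains is
$$D_y\big(A_\alpha\ov{A_\beta}|_\cE+C_\beta^*C_\alpha\big)=0 .$$
The first summand is parallel by \eqref{Zalpha}, and hence so is the second.
\end{proof}

\begin{claim}\label{c3}
We have $\langle R(Z,\ov Y)X,\ov{Y'}\rangle=0$ for all $Z\in Q$ and
$Y,Y'\in\cP$.
\end{claim}

\begin{proof}
For $Z\in\cK$ this holds because $R(Z,\ov Y)$ preserves $\cE$. It remains to
treat $Z=Z_\alpha$.

By Claim \ref{c2}, we may choose the frame $X_a$ to be parallel along the
leaves of $\cP$. For a pair $i=(\alpha,a)$, put $V_i=C_\alpha X_a$, which is a
section of $\cP$ by Claim \ref{c1}. We compute on a local leaf of $\cP$. It is
a K\"ahler manifold, whose connection and curvature we denote by $\nabla'$ and
$R'$. By \eqref{antihol} and Claim \ref{c2},
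\begin{equation}\label{Vi}
\nabla'_YV_i=0\ \text{ for } Y\in\cP,\qquad
\langle V_i,\ov V_j\rangle \ \text{ is constant}.
\end{equation}
By \eqref{codazzi}, the tensor
$$S_i(\ov Y,\ov{Y'}):=\langle\nabla'_{\ov Y}V_i,\ov{Y'}\rangle
=\langle R(\ov Y,Z_\alpha)X_a,\ov{Y'}\rangle$$
is symmetric. We view it as a section of $\cP\otimes\cP$, or as a symmetric
matrix in a unitary frame. We must show that it is zero.

Differentiating the inner products in \eqref{Vi} gives
$S_i(\,\cdot\,,\ov V_j)=0$. This has three consequences.

First, by symmetry $\nabla'_{\ov V_j}V_i=0$, and so $[V_j,\ov V_j]=0$.

Second, since $R'$ has no $(0,2)$ part and $\nabla'_{\ov Y}\ov V_j=0$,
\begin{equation}\label{Shol}
(\nabla'_{\ov V_j}S_i)(\ov Y,\ov{Y'})
=(\nabla'_{\ov Y}S_i)(\ov V_j,\ov{Y'})=0 .
\end{equation}

Third, $\langle\nabla'_yV_j,\ov V_j\rangle=0$ for every $y$ tangent to the
leaf, so
$$\langle R'(V_j,\ov V_j)Y,\ov Y\rangle
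=\langle R'(Y,\ov Y)V_j,\ov V_j\rangle
=\langle\nabla'_Y\nabla'_{\ov Y}V_j,\ov V_j\rangle
=-|\nabla'_{\ov Y}V_j|^2 .$$
As an endomorphism of $\cP$, therefore,
\begin{equation}\label{neg}
\sum_jR'(V_j,\ov V_j)=-G,\qquad\text{where}\quad G=\sum_jS_jS_j^* .
\end{equation}

Put $u=\sum_i|S_i|^2=\tr G$ and $\nu=(1+\sum_j|V_j|^2)^{-1}$. These functions,
and the bounded tensor $\nu\sum V_j\otimes\ov V_j$, do not depend on the
choice of frames. The function $u$ is moderate, because
$u=O(\sum|Z_\alpha|^2)$. By \eqref{Vi}, $\nu$ is constant along the leaves of
$\cP$, and $\dv_\cK V_j=0$. So the operator that Lemma \ref{liouville}
attaches to this tensor is $L=\nu\sum_j\ov V_jV_j$. By \eqref{Shol},
$$V_ju=\sum_i(\nabla'_{V_j}S_i,S_i),\qquad
\nabla'_{\ov V_j}\nabla'_{V_j}S_i=-R'(V_j,\ov V_j)\cdot S_i .$$
The endomorphism $G$ acts on $S_i$ by $GS_i+S_i\,{}^t\!G$. Hence \eqref{neg}
yields
$$Lu=\nu\Big(\sum_{i,j}|\nabla'_{V_j}S_i|^2+2\tr(G^2)\Big).$$
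Thus $Lu\ge0$ and $\nu\sum_j|V_ju|^2\le u\,Lu$. Lemma \ref{liouville} gives
$Lu=0$. So $G=0$, and every $S_i$ vanishes.
\end{proof}

\begin{claim}\label{c4}
We have $d^{\hat D}C=0$.
\end{claim}

\begin{proof}
By \eqref{codazzi}, we must show that
\begin{equation}\label{goal}
\langle R(Z,\ov W)X,\ov{W'}\rangle=\langle R(X,\ov W)Z,\ov{W'}\rangle
\end{equation}
vanishes for all $Z,W\in Q$ and $W'\in N$.

Claim \ref{c1} says that $D_ZX\in\cK$. So by \eqref{dA},
$(D_XA)_Z=(D_ZA)_X=-A_{D_ZX}=0$. Together with Lemma \ref{nil}, this shows
that the section $A$ of $Q^*\otimes\Lambda^2Q$ is $D$-parallel in all
directions of $\cE\oplus\ov Q$. By \eqref{bracket}, $[X,\ov W]$ is such a
direction. Therefore $R^D(X,\ov W)$ annihilates $A$, which means that
$$R^D(X,\ov W)\cdot A_Z=A_{R^D(X,\ov W)Z}.$$
Since $A_X=A_{\ov W}=0$, the left side equals $(d^Dd^DA)(X,\ov W,Z)$, which is
zero. Also $R^D(X,\ov W)=R(X,\ov W)$ by \eqref{RD}. Hence
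$R(X,\ov W)Z\in\cK$.

It follows that \eqref{goal} vanishes if $W'\in\cK^\perp$ and, by symmetry, if
$W\in\cK^\perp$. It vanishes for $W\in\cE$ by Claim \ref{c1}. The remaining
case $W,W'\in\cP$ is Claim \ref{c3}.
\end{proof}

\begin{claim}\label{c5}
If $C\not\equiv0$, then there is an admissible sheaf of larger rank than
$\cE$.
\end{claim}

\begin{proof}
The form $C$ is smooth on $M\setminus\Sigma_1$, and by continuity Claim
\ref{c4} holds there. So $C$ is a holomorphic map $T_M\otimes\cE\to Q/\cE$ on
$M\setminus\Sigma_1$. Sections of the reflexive sheaf
$\mathcal G=(Q/\cE)^{**}$ extend across analytic sets of codimension at least
two. Hence $C$ extends to a morphism $T_M\otimes\cE\to\mathcal G$ on $M$. Let
$\cE'$ be the kernel of
$$Q\longrightarrow(\mathcal G/\operatorname{Im}C)/\text{torsion}.$$
This is a saturated coherent subsheaf of $Q$ whose rank exceeds that of $\cE$.
On a dense open set it equals $\cE\oplus\mathcal V$, where
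$\mathcal V=\sum_\alpha C_\alpha(\cE)\subset\cP$. This gives (a).

By Claim \ref{c4} and \eqref{codazzi}, the maps $C_\alpha$ are parallel in all
tangential directions. So $\mathcal V$ is too, which gives (b). A leaf of
$\cE'$ is then locally the product of a leaf of $\cE$ and a leaf of
$\mathcal V$. The latter is flat, because the fields $V_i=C_\alpha X_a$ used
in Claim \ref{c3} span $\mathcal V$ and are now parallel along the leaves of
$\cP$. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{Iadm}, there is an admissible sheaf $\cE$ of maximal rank. By
Claim \ref{c5}, it is $D$-parallel on $M\setminus\Sigma_1$. The maps $A_x$
take values in $\cE$, so $\cE\oplus\ov\cE$ is $\nabla$-parallel there. The set
$M\setminus\Sigma_1$ is connected, and every loop in $M$ based in it is a
piecewise $C^1$ limit of loops avoiding $\Sigma_1$. Thus the fiber of
$\cE\oplus\ov\cE$ at a point is invariant under the full holonomy group of
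$M$, and the distribution extends to a parallel distribution on $M$.

De Rham's theorem gives a Riemannian splitting $\widetilde M=B\times F$ in
which $F$ is tangent to this distribution. The splitting is invariant under
the deck group $\Gamma$. By continuity, the following hold everywhere: $J$
preserves the tangent spaces of both factors, $F$ is Ricci flat, $A$ vanishes
on vectors tangent to $F$, and $A$ takes values in $\Lambda^2T^{1,0}F$. Since
$\nabla_ZJ=-2\ii A_Z$, the restriction of $J$ to $TB$ is parallel on
$\widetilde M$, and so comes from a K\"ahler structure $J_B$ on $B$. The
restriction of $J$ to $\{b\}\times F$ is a parallel complex structure $f(b)$
on $F$.

Let $F=\R^q\times F_1\times\dots\times F_t$ be the de Rham decomposition. The
tangent spaces of the factors are the isotypic components of the holonomy
representation, so each $f(b)$ preserves them. In particular $q$ is even. By
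Schur's lemma, the algebra of parallel endomorphisms of $TF_j$ is $\C$ or the
quaternions. In the first case $f(b)|_{TF_j}$ can take only two values, so it
does not depend on $b$. We move all such factors into $B$, and the splitting
remains $\Gamma$-invariant. The remaining $F_j$ are hyperk\"ahler.

A subgroup of finite index in $\Gamma$ preserves each $F_j$ and acts
cocompactly on it. If $F_j$ were noncompact, it would therefore contain a
line. By the splitting theorem of Cheeger and Gromoll \cite{CG}, a complete
Ricci flat manifold containing a line splits off a factor $\R$, which is
impossible for $F_j$. So $F$ has the form \eqref{F}. Finally, $f$ is
holomorphic by \eqref{integrable}. The other assertions were proved at the
beginning of Section \ref{kernel}.
\end{proof}

\section{The BSV bundles and the case of dimension three}\label{bundles}

We first prove Proposition \ref{pluri}. The computation extends that of
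$\partial\ov\partial\omega$ for threefolds in \cite[\S 3]{KYZ}.

\begin{proof}[Proof of Proposition \ref{pluri}]
Write $\widetilde M=B\times_fF$, with $\dim_\C B=p$ and $\dim_\R F=2m$. Since
$f$ is non-constant, $p\ge1$ and $m\ge2$. Both summands of
$\omega=\omega_B+\omega_F$ descend to $M$. Let $*$ be the Hodge star of $F$,
for the orientation defined by $f$, and put
$$\psi=\omega_F^{m-1}/(m-1)!=*\,\omega_F .$$
We regard $\omega_F$ and $\psi$ as functions on $B$ with values in the
parallel forms of $F$. Both depend linearly on $f$.

Take holomorphic coordinates $z_k$ on $B$ whose coordinate fields $\partial_k$
are unitary at a given point, and put $A_k=A_{\partial_k}$. Since
$\partial_kf=-2\ii A_k$, the form $\partial_k\omega_F$ has type $(0,2)$.
Comparing types, we get
$$\ov\partial\psi=\sum dz_k\wedge\partial_k\psi,\qquad
\partial\ov\partial\psi=d\,\ov\partial\psi
=-\sum dz_k\wedge d\ov z_l\wedge\partial_{\ov l}\partial_k\psi .$$
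From $d^DA=0$ we have $D_{\partial_{\ov k}}(A_k)=0$. So
$\partial_{\ov k}\partial_kf=2\ii\,[A_k,\ov{A_k}]$, which equals
$-2\ii A_kA_k^*$ on $Q$. Thus
$\sum_k\partial_{\ov k}\partial_k\omega_F=-2\beta$, where
$\beta(Z,\ov W)=\ii\sum_k(A_k^*Z,A_k^*W)$ is a semipositive $(1,1)$-form on
the fiber. At the given point,
$$\Omega:=\ii\,\partial\ov\partial(\omega_B^{p-1}\wedge\psi)
=\frac2p\,\omega_B^p\wedge*\beta .$$
So $\Omega$ is a $\partial\ov\partial$-exact semipositive $(n-1,n-1)$-form on
$M$, and it is nonzero wherever $A\ne0$. Its product with any Hermitian form
has positive integral. For a pluriclosed form that integral would vanish by
Stokes' theorem. Finally, if $M$ were bimeromorphic to a compact K\"ahler
manifold, it would have a K\"ahler modification, and the pullback of $\Omega$
would give the same contradiction there.
\end{proof}

To pass from the universal cover to a finite cover, we use the following
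criterion.

\begin{lemma}\label{lattice}
Let $M=(B\times_f\R^{2k})/\Gamma$ be a compact Hermitian manifold, where $B$
is simply connected and the deck group $\Gamma$ preserves the splitting. Let
$\Lambda\subset\Gamma$ consist of the elements that act trivially on $B$ and
by translations on $\R^{2k}$. If $\Lambda$ is a lattice in $\R^{2k}$, then a
finite unbranched cover of $M$ is a BSV bundle over a compact quotient of $B$.
\end{lemma}

\begin{proof}
The subgroup $\Lambda$ is normal. So the linear parts of the action of
$\Gamma$ on $\R^{2k}$ preserve a lattice, and they form a finite group. After
passing to a subgroup of finite index, $\Gamma$ acts on $\R^{2k}$ by
translations, through a homomorphism $t:\Gamma\to\R^{2k}$. The abelian group
$t(\Gamma)$ is finitely generated. Choose a subgroup $\Lambda'$ of it such
that $\Lambda\cap\Lambda'=0$ and $\Lambda\oplus\Lambda'$ has finite index, and
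put $\Gamma_0=t^{-1}(\Lambda')$. Then
$\Lambda\times\Gamma_0=t^{-1}(\Lambda\oplus\Lambda')$ has finite index in
$\Gamma$.

The group $\Gamma_0$ acts freely, properly and cocompactly on $B\times T$,
where $T=\R^{2k}/\Lambda$. As $T$ is compact, $\Gamma_0$ acts properly and
cocompactly on $B$. An element fixing a point of $B$ has finite order, so it
lies in $\ker t$. It then fixes a point of $B\times\R^{2k}$, and is trivial.
Hence $M_1=B/\Gamma_0$ is a compact K\"ahler manifold. Since $\Gamma_0$
preserves $J$ and acts on $\R^{2k}$ by translations, $f$ descends to $M_1$.
The cover $(B\times_fT)/\Gamma_0$ is the required BSV bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
The listed manifolds are G-K\"ahler-like. Conversely, let
$\widetilde M=B\times_fF$ be as in Theorem \ref{main}, with deck group
$\Gamma$. Since $f$ is non-constant, $B$ is a Riemann surface, $F$ is $\R^4$
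or a K3 surface, and $f$ maps into a copy of $\PP^1$. A hyperk\"ahler K3
surface has finite isometry group, by Bochner's theorem. In that case a
subgroup of finite index in $\Gamma$ acts trivially on $F$, and we obtain (2).

Let $F=\R^4$. We verify the hypothesis of Lemma \ref{lattice}. If $B$ is
compact, then $\Gamma$ acts properly and cocompactly on $\R^4$. By
Bieberbach's theorem, a subgroup of finite index acts on $\R^4$ by
translations. This subgroup acts on $B$ by automorphisms leaving $f$
invariant, and there are at most $\deg f$ of those. So $\Lambda$ has finite
index in $\Gamma$, and it is a lattice.

Suppose that $B$ is noncompact, hence biholomorphic to the plane or the disc.
The image $\Gamma_B$ of $\Gamma$ in the isometry group of $B$ acts
cocompactly. It preserves the pullback by $f$ of the round metric of $\PP^1$,
and so it preserves the closed discrete set of critical points of $f$. If that
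set were empty, the pullback would be a complete metric of constant positive
curvature, and $B$ would be compact. So the set is nonempty, and by
cocompactness it is infinite. An element of $\Gamma_B$ close enough to the
identity fixes two chosen critical points, and is therefore the identity.

Thus $\Gamma_B$ is discrete and acts properly on $B$. The fibers of
$M\to B/\Gamma_B$ are then compact quotients of the slices $\{b\}\times\R^4$
by their stabilizers. The kernel of $\Gamma\to\Gamma_B$ has finite index in
each stabilizer, so it is a crystallographic group of $\R^4$. By Bieberbach's
theorem $\Lambda$ is again a lattice. In both cases Lemma \ref{lattice} gives
(1).

If $\pi_1(M)$ is finite, then $\widetilde M=\PP^1\times_fH$ with $H$ a K3
surface. The tautological complex plane bundle over $SO(4)/U(2)=\PP^1$ is
$\mathcal O(1)^{\oplus2}$. So $c_1(\widetilde M)$ has degree $2+2\deg f>0$ on
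the curves $\PP^1\times\{\mathrm{pt}\}$, and $c_1(M)\neq0$ in $H^2(M,\R)$.
\end{proof}

\section{Nonpositive curvature and the flat tori revisited}\label{curvature}

\subsection{Nonpositive isotropic curvature}

The idea of combining \eqref{gauduchon} with a sign condition on the curvature
is due to Gauduchon \cite{Gauduchon1} and Hern\'andez-Lamoneda
\cite{Hernandez}. We need it in the following form.

\begin{lemma}\label{iso}
A compact Hermitian manifold with nonpositive isotropic curvature is
G-K\"ahler-like.
\end{lemma}

\begin{proof}
The space $Q$ is isotropic. So \eqref{gauduchon} gives $\eta=0$, and
$\kappa(Z,W)=0$ for all $Z,W\in Q$. If $n\le2$, then $\eta=0$ forces $A=0$.
Let $n\ge3$. Fix $Z',W'\in Q$ and put $\xi=R(\ov{W'},\ov{Z'})$. By
polarization, $\langle\xi Z,W\rangle=0$ for all $Z,W$, so $\xi$ preserves $Q$.

Let $E:Q\to\ov Q$ be any skew linear map. For each $t\in\C$, the vectors
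$Z+tEZ$ and $W+tEW$ span an isotropic space. Hence $\kappa(Z+tEZ,W+tEW)$ has a
maximum at $t=0$, and applying $\partial/\partial t$ gives
$$\big\langle\big(R(EZ,W)+R(Z,EW)\big)\ov W,\ov Z\big\rangle=0 .$$
By polarization, we may replace $\ov W,\ov Z$ by $\ov{W'},\ov{Z'}$. The result
is $\langle E\xi Z,W\rangle+\langle EZ,\xi W\rangle=0$. So $\xi|_Q$ acts
trivially on $\Lambda^2Q^*$. This representation of $\mathfrak{gl}(Q)$ is
faithful for $n\ge3$, so $\xi|_Q=0$. Also $\langle\xi\ov Z,\ov W\rangle=0$,
because $d^DA$ has no $(0,2)$ part. Since $\xi$ is skew, $\xi=0$. By pair
symmetry, every $R(x,y)$ preserves $\ov Q$, and by conjugation it preserves
$Q$. This is \eqref{gray}.
\end{proof}

We also need a theorem of Eberlein \cite{Eberlein}. {\em Let $M$ be a compact
manifold of nonpositive sectional curvature, and let $\R^q$ be the Euclidean
de Rham factor of $\widetilde M$. Then the deck transformations that translate
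$\R^q$ and act trivially on the other factors form a lattice in $\R^q$.}

\begin{proof}[Proof of Theorem \ref{nonpos}]
A BSV bundle is locally the Riemannian product of its base and a flat space,
which gives one implication. Conversely, suppose that $g$ is non-K\"ahler and
has nonpositive isotropic curvature. By Lemma \ref{iso} and Theorem
\ref{main}, $\widetilde M=B\times_fF$, where $d=\dim_\R F\ge4$.

Take a real orthonormal frame $v_1,\dots,v_d$ of $F$, with sectional
curvatures $K_{ij}$. For $3\le j<l\le d$, adding the two inequalities
$\kappa(v_1+\ii v_2,\,v_j\pm\ii v_l)\le0$ gives
$$K_{1j}+K_{2j}+K_{1l}+K_{2l}\le0 .$$
Summing over $j<l$ and using that $F$ is Ricci flat, we get
$-2(d-3)K_{12}\le0$. So $F$ has nonnegative sectional curvature and zero Ricci
curvature. It is therefore flat, and $F=\R^{2k}$ with $k\ge2$.

Given complex tangent vectors $v,w$ of $B$, choose $v',w'\in\C^{2k}$ whose
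Gram matrix for $\langle\,,\rangle$ is the negative of that of $v,w$. Then
$v+v'$ and $w+w'$ span an isotropic space, and
$\kappa(v,w)=\kappa(v+v',w+w')\le0$. So $B$ has nonpositive complex sectional
curvature. In particular, Eberlein's theorem applies to $M$ and gives a
lattice $\Lambda_0\subset\R^q$.

The translations of $\R^q$ that preserve $J$ form a closed subgroup containing
$\Lambda_0$. Let $F'$ be its identity component. The image of $F'$ in
$\R^q/\Lambda_0$ is a closed subtorus, so $F'\cap\Lambda_0$ is a lattice in
$F'$. The space $F'$ consists of the parallel vector fields $w$ with
$\nabla_wJ=0$, so it is invariant under the deck group. We can write
$F'=F_0\oplus\R^{2k}$, where $F_0$ is the space of parallel fields on $B$ that
are annihilated by $df$. Since $f$ is holomorphic, $F_0$ is $J_B$-invariant.
Hence $B=B'\times F_0$ as a K\"ahler manifold, $f$ is a function on $B'$, and
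$$\widetilde M=B'\times_{f'}F',\qquad f'=J_B|_{F_0}+f .$$
Lemma \ref{lattice} applies to this splitting and completes the proof.
\end{proof}

\subsection{Flat tori and products with a hyperbolic surface}\label{flatcase}

When $R=0$, the base $M_1$ constructed above is flat, and after a further
finite cover it is a complex torus. By the choice of $F'$, no nonzero constant
vector field on $M_1$ is annihilated by $df'$. So if we pull back an integral
K\"ahler form by $f'$ and average it over translations, we obtain a positive
definite form in the same class. Therefore $M_1$ is an abelian variety, and
$f'$ has generic rank $\dim_\C M_1$. The cover is thus an affine BSV torus,
and we recover \cite[Theorem 1]{WYauZ}. For $n=3$ this is
\cite[Theorem 1]{KYZ}, in the form given to it in \cite{WYauZ}.

\begin{proof}[Proof of Corollary \ref{hyp}]
The listed structures are integrable by \eqref{integrable}. Conversely, let
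$J$ be an orthogonal complex structure on $M_1\times T$. If $J$ is parallel,
then it preserves the de Rham factors, and it has the stated form with $f$
constant. Suppose that it is not. The product metric has nonpositive curvature
operator, so Lemma \ref{iso} and Theorem \ref{main} show that the universal
cover is $B\times_fF$ with $\dim_\R F\ge4$. By the uniqueness of the de Rham
decomposition, $F$ is the factor $\R^4$ and $B$ is the hyperbolic plane. The
group $\pi_1(M_1)$ acts trivially on $F$, so $J_B$ and $f$ descend to $M_1$.

As a smooth complex bundle, the tangent bundle is the pullback of
$T_{M_1}\oplus f^*\mathcal O(1)^{\oplus2}$, which has degree
$2(1-\gamma+\deg f)$. This agrees with the formula for $c_1$ in
\cite[\S 3]{KYZ}, and it gives the last assertion.
\end{proof}

\subsection{Remarks on the hypotheses}

For $n\ge4$, the slices $\{b\}\times F$ of Theorem \ref{main} need not close
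up in $M$. For example, take $B=\PP^1\times\PP^1$ with round metrics, $F=\R^4$,
and $f$ the first projection. Let $\mathbb Z^4$ act by lattice translations on
$\R^4$, and faithfully by rotations on the second $\PP^1$. The quotient is
compact and G-K\"ahler-like, and each slice injects into it. This is why
Theorem \ref{main} is stated on the universal cover.

Compactness cannot be weakened to completeness, as one sees by iterating the
construction of \cite{BSV}. On the flat space $\C^3$ with coordinates
$(z,u_1,u_2)$, declare
$$dz,\qquad z\,du_1+d\ov u_2,\qquad z\,du_2-d\ov u_1$$
to be of type $(1,0)$. This gives a manifold $M'=\C\times_f\R^4$, on which
$w=zu_1+\ov u_2$ is holomorphic. By \eqref{integrable}, warping a second copy
of $\R^4$ over $M'$ by the map $w:M'\to\C\subset\PP^1$ gives an orthogonal
complex structure on the flat $\R^{10}$. The image of $A$ contains the
$(1,0)$ directions of the first $\R^4$, and $J$ is not constant in those
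directions. So the first identity of Lemma \ref{nil} fails, whereas it holds
on every $B\times_fF$ with $B$ K\"ahler. This example has infinite volume,
which leaves the following open.

\begin{question}
Does the splitting of Theorem \ref{main} hold for complete G-K\"ahler-like
manifolds of finite volume?
\end{question}

\end{document}
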